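\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\KD}{\textsc{$K_4$-minor cover}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{reduction}{Reduction Rule}
\newtheorem{branching}{Branching Rule}
\newenvironment{proofof}{\noindent\textit{Proof of claim. }}{\hfill$\Diamond$\par\medskip}
\newenvironment{reminder}[1]{\par\medskip\noindent\textbf{Reminder of #1.}\ \itshape}{\par}

\title{\textbf{An elementary single-exponential algorithm\\ for the \KD{} problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \KD{} problem one has to destroy all $K_4$ minors of an $n$-vertex graph by removing at most $k$ vertices. Kim, Paul and Philip proved that this can be done in deterministic time $2^{O(k)}\cdot n^{O(1)}$. Their proof and the later ones rely on the general theory of protrusions. We give a short proof that uses only basic facts about treewidth two. The algorithm eliminates vertices of degree at most two, deletes edges that pass one explicit test, and branches on the vertices of largest degree. It runs in time $3100^k\cdot n^{O(1)}$.
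\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a fixed family of graphs. An instance of the \textsc{$\mathcal F$-minor cover} problem is a graph $G$ with an integer $k\geq 0$, and the task is to find at most $k$ vertices whose removal leaves no minor from $\mathcal F$, or to report that this is impossible. The families $\{K_2\}$ and $\{K_3\}$ give \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}. This paper is about the next case, $\mathcal F=\{K_4\}$, also known as \textsc{Treewidth-$2$ Vertex Deletion}.

Kim, Paul and Philip~\cite{KPP} gave the first single-exponential algorithm for \KD{}, that is, the first with running time $c^k\cdot n^{O(1)}$. It combines iterative compression with six reduction rules and three branching rules. One of the reduction rules is a generic replacement of \emph{protrusions} (subgraphs of small treewidth and small boundary), justified through monadic second-order logic. The constant $c$ is therefore not explicit, and the authors asked for a simple proof of an explicit algorithm.

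The later proofs cover more families $\mathcal F$. Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS} replace protrusions until every solution carries a constant fraction of the degree sum, and then branch on buckets of vertices of similar degree. This extends the degree argument of Becker, Bar-Yehuda and Geiger~\cite{BBG} for \textsc{Feedback Vertex Set}. Kim et al.~\cite{KLP} combine iterative compression with protrusion decompositions, and W{\l}odarczyk~\cite{Wlo} samples protrusions at random. All three proofs depend on a general theorem saying that graphs with a small boundary have only finitely many behaviours. We give a direct proof of the following explicit form of the theorem of Kim, Paul and Philip.

\begin{theorem}\label{th:main}
There is a deterministic algorithm for \KD{} with running time $3100^k\cdot n^{O(1)}$.
\end{theorem}

The plan of the proof is that of Fomin et al.~\cite{FLMS}: reduce, show by marking a tree decomposition that every solution $S$ has a large degree sum, and branch by degree. The simplification comes from two observations. First, if $G$ has minimum degree three, then every leaf of a suitable tree decomposition of $G-S$ accounts for an edge to $S$. So only path-like pieces of $G-S$ need to be reduced. Second, such a piece can be cut out of $G$ along two \emph{cliques}, and then all that matters is whether the rest of the graph connects one clique to the other. One edge-deletion rule, proved by a short exchange argument, thus takes the place of protrusion replacement. We also replace the buckets of~\cite{FLMS} by prefixes of the degree order, in the spirit of Cao's highest-degree branching for \textsc{Feedback Vertex Set}~\cite{Cao}.

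The configurations that our rule removes have been reduced before by separate rules. Two of them correspond to the 2-boundary and chandelier rules of~\cite{KPP}. Rules for such pieces, ladder-like ones included, also appear in the kernel of Donkers, Jansen and W{\l}odarczyk~\cite{DJW} for outerplanar deletion, which Schols~\cite{Sch} extended to a kernel for \KD{}. No result of these papers is used below.

\section{Notation and preliminaries}

Graphs are simple, since loops and parallel edges have no effect on $K_4$ minors. An edge is regarded as a set of two vertices, and $G+uv$ is $G$ with the edge $uv$ added if it is absent. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\deg(X)$ for the sum of the degrees in $G$ of the vertices of $X$. A \emph{cover} of $G$ is a vertex set $S$ such that $G-S$ is $K_4$-minor-free, and $\tau(G)$ is the minimum size of a cover. Statements marked $\star$ are proved in the appendix.

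\smallskip\noindent
\textbf{Minors.}
A graph has a $K_4$ minor if and only if it contains a subdivision of $K_4$, and this holds if and only if its treewidth exceeds two~\cite{Die}. We use the standard \emph{gluing property}: if two $K_4$-minor-free graphs intersect in a complete graph, possibly empty, then their union is $K_4$-minor-free. If $G'$ is a minor of $G$, then $\tau(G')\leq\tau(G)$, because the vertices of $G'$ whose branch sets meet a cover of $G$ form a cover of $G'$.

\smallskip\noindent
\textbf{Treewidth-two graphs.}
A graph of treewidth at most two on $n\geq 3$ vertices has a \emph{smooth} tree decomposition: there are $n-2$ bags, each has three vertices, and adjacent bags share exactly two vertices~\cite[Section~2]{Bod}. Call a vertex \emph{private} if it lies in only one bag. A private vertex has degree at most two, and every leaf bag contains one. This gives the following classical fact, which goes back to Dirac~\cite{Dir}.

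\begin{lemma}\label{lem:dirac}
If $H$ is $K_4$-minor-free and $Q\neq V(H)$ is a clique of $H$, possibly empty, then some vertex outside $Q$ has degree at most two. In particular, $|E(H)|\leq 2|V(H)|$.
\end{lemma}
\begin{proof}
We may assume $|V(H)|\geq 4$. Then a smooth tree decomposition has two leaves. Their private vertices are distinct and non-adjacent, so one of them is outside $Q$. The bound on the edges follows by induction, with $Q=\emptyset$.
\end{proof}

\section{The algorithm}

The algorithm consists of two reduction rules, which do not change $k$, and one branching rule.

\subsection{Reduction rules}

A reduction rule is \emph{safe} if it preserves $\tau$. The first rule is the usual series-parallel reduction.

\begin{reduction}[Degree rule]\label{rule:deg}
If a vertex $v$ has degree at most two, make its neighborhood a clique and delete $v$.
\end{reduction}

A \emph{corridor} of $G$ is a triple $(I,L,R)$ such that $L$ and $R$ are cliques with one or two vertices each, $I$ is the vertex set of a component of $G-(L\cup R)$, and the graph $P=G[I\cup L\cup R]$ is $K_4$-minor-free. The cliques $L$ and $R$ may intersect. A set $T\subseteq V(P)$ is \emph{cheap} if
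\[
|T\setminus R|<|L\setminus R| \qquad\text{and}\qquad |T\setminus L|<|R\setminus L|.
\]

\begin{reduction}[Corridor rule]\label{rule:cor}
Let $(I,L,R)$ be a corridor with graph $P$, and let $e$ be an edge with an end in $I$. Delete $e$ if $(P-T-e)+uv$ has a $K_4$ minor for every cheap set $T$ disjoint from $e$, every $u\in L\setminus(R\cup T)$ and every $v\in R\setminus(L\cup T)$.
\end{reduction}

The idea is as follows. A cover whose part in $P$ is not cheap can afford to close one end of the corridor instead. A cover whose part is cheap and avoids $e$ has to cut all outside connections between the two ends, even after $e$ is deleted. In both cases the rest of the graph is glued to $P$ along cliques, and $e$ does no harm.

\begin{lemma}[$\star$]\label{lem:safe}
Reduction Rules~\ref{rule:deg} and~\ref{rule:cor} are safe and can be applied exhaustively in polynomial time.
\end{lemma}

A graph is \emph{reduced} if neither rule applies. Every vertex of a reduced graph has degree at least three. By Lemma~\ref{lem:dirac}, every cover of a nonempty reduced graph is nonempty.

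\subsection{Branching rule}

A branching rule is \emph{safe} if its input is a YES-instance exactly when at least one of its outputs is.

\begin{branching}\label{rule:br}
Let $G$ be nonempty and reduced, and order its vertices by non-increasing degree. For every $i\in\{1,\dots,k\}$ and every set $X$ of $i$ vertices whose positions are at most $570\,i$, branch into the instance $(G-X,k-i)$.
\end{branching}

To justify this rule we first describe the path-like pieces mentioned in the introduction. A \emph{strip} of length $q$ in $G$ is a sequence $Z_0,\dots,Z_q$ of two-element vertex sets, with union $U$, such that:
\begin{enumerate}
\item[(S1)] for $1\leq h\leq q$, the pair $Z_h$ arises from $Z_{h-1}$ by replacing one vertex with a vertex that lies in no earlier pair (we call this \emph{step} $h$);
\item[(S2)] $G[U]$ is $K_4$-minor-free;
\item[(S3)] if $v\in U\setminus(Z_0\cup Z_q)$ and $w$ is a neighbor of $v$ in $G$, then $\{v,w\}$ is one of the pairs $Z_h$, or one of $v,w$ replaces the other at some step.
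\end{enumerate}
The typical strips are chains of small blocks, fans and ladders. The corridor rule applies to each of these once it is long enough.

\begin{lemma}[$\star$]\label{lem:strip}
Every strip in a reduced graph has length at most $70$.
\end{lemma}

\begin{lemma}\label{lem:degree}
If $S$ is a cover of a nonempty reduced graph $G$, then $\deg(V(G))\leq 570\deg(S)$.
\end{lemma}
\begin{proof}
Let $H=G-S$ and $d=\deg(S)\geq 3$. It suffices to show that $|V(H)|\leq 142d$, for then Lemma~\ref{lem:dirac} gives $|E(G)|\leq 2|V(H)|+d\leq 285d$. So assume $|V(H)|\geq 4$ and take a smooth tree decomposition of $H$.

For each vertex of $H$ that has a neighbor in $S$, mark one node whose bag contains it. This marks at most $d$ nodes. A private vertex has degree at most two in $H$, so it has a neighbor in $S$ and its node is marked. In particular all leaves are marked, and hence the tree has at most $d-2$ nodes of degree three or more. Mark these too. Now at most $2d-2$ nodes are marked. The unmarked nodes have degree two, so they form fewer than $2d$ paths.

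Let $B_1,\dots,B_q$ be the bags along one of these paths, and let $B_0$ and $B_{q+1}$ be the bags of the marked nodes next to its ends. We check that the pairs $Z_h=B_h\cap B_{h+1}$, $0\leq h\leq q$, form a strip. For $1\leq h\leq q$ the bag $B_h$ has no private vertex, so $B_h=Z_{h-1}\cup Z_h$. Since the bags containing a given vertex form a subtree, (S1) follows. Condition (S2) holds because $U\subseteq V(H)$. A vertex of $U\setminus(Z_0\cup Z_q)$ lies in no bag other than $B_1,\dots,B_q$. As these are unmarked, it has no neighbor in $S$, and each of its edges lies in some $Z_{h-1}\cup Z_h$. This is (S3).

Lemma~\ref{lem:strip} gives $q\leq 70$. So the tree has at most $2d-2+140d$ nodes, and $|V(H)|\leq 142d$.
\end{proof}

\begin{lemma}\label{lem:branch}
Branching Rule~\ref{rule:br} is safe.
\end{lemma}
\begin{proof}
Adding $X$ to a cover of $G-X$ gives a cover of $G$. Conversely, let $S=\{s_1,\dots,s_\ell\}$ be a cover of $G$ with $1\leq\ell\leq k$, listed in the order of the rule. If some $s_i$ has position at most $570\,i$, then the branch with $X=\{s_1,\dots,s_i\}$ is a YES-instance. Otherwise, for every $i$, the $570$ vertices in positions $570(i-1)+1,\dots,570\,i$ precede $s_i$, so each has degree at least that of $s_i$. These groups are disjoint and do not contain $s_\ell$. Hence $\deg(V(G))>570\deg(S)$, contrary to Lemma~\ref{lem:degree}.
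\end{proof}

\subsection{Algorithm and complexity analysis}

On an instance $(G,k)$ the algorithm does the following.
\begin{enumerate}
\item[(a)] Apply Reduction Rules~\ref{rule:deg} and~\ref{rule:cor} until the graph is reduced.
\item[(b)] If the graph is now empty, return YES.
\item[(c)] Otherwise solve the instances of Branching Rule~\ref{rule:br} recursively. Return YES if one of them is a YES-instance, and NO if none is. (For $k=0$ there are no such instances.)
\end{enumerate}

\begin{reminder}{Theorem~\ref{th:main}}
There is a deterministic algorithm for \KD{} with running time $3100^k\cdot n^{O(1)}$.
\end{reminder}
\begin{proof}
The algorithm is correct by Lemmas~\ref{lem:safe} and~\ref{lem:branch}. Each node of its search tree is generated and reduced in polynomial time. A node with parameter $k$ has at most $\binom{570i}{i}\leq(570\,\mathrm{e})^i\leq 1550^i$ children with parameter $k-i$. By induction on $k$, the number of nodes is at most
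\[
1+\sum_{i=1}^{k}1550^i\cdot 3100^{k-i}=1+3100^k-1550^k\leq 3100^k .
\]
To output a cover in a YES-instance that still has a $K_4$ minor, find a vertex $v$ for which $(G-v,k-1)$ is a YES-instance, put $v$ in the cover, and continue with that instance. This takes at most $n^2$ runs of the algorithm.
\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{th:main} supplies the simple explicit algorithm that Kim, Paul and Philip asked for. They also asked for a small base, and $3100$ is not one. We have not optimized the estimates, nor the polynomial factor, which is larger than in~\cite{FLMS,KLP}.

The proof is specific to treewidth two. For larger treewidth, a long path-like piece need not contain any clique separator. It would be interesting to know whether \textsc{Treewidth-$3$ Vertex Deletion} nevertheless has a comparably simple edge-deletion rule.

{\small
\begin{thebibliography}{99}

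\bibitem{BBG} A.~Becker, R.~Bar-Yehuda and D.~Geiger. Randomized algorithms for the loop cutset problem. \emph{J. Artif. Intell. Res.} 12:219--234, 2000.

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25(6):1305--1317, 1996.

\bibitem{Cao} Y.~Cao. A naive algorithm for feedback vertex set. In \emph{SOSA}, 2018. arXiv:1707.08684.

\bibitem{Die} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{Dir} G.~A. Dirac. A property of 4-chromatic graphs and some remarks on critical graphs. \emph{J. London Math. Soc.} 27:85--92, 1952.

\bibitem{DJW} H.~Donkers, B.~M.~P. Jansen and M.~W{\l}odarczyk. Preprocessing for outerplanar vertex deletion: an elementary kernel of quartic size. In \emph{IPEC}, 2021. arXiv:2110.01868.

\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. In \emph{FOCS}, 2012. arXiv:1204.4230.

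\bibitem{KLP} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. In \emph{ICALP}, 2013. arXiv:1207.0835.

\bibitem{KPP} E.~J. Kim, C.~Paul and G.~Philip. A single-exponential FPT algorithm for the $K_4$-minor cover problem. arXiv:1204.1417, 2012.

\bibitem{Sch} J.~L.~G. Schols. Kernelization for treewidth-2 vertex deletion. arXiv:2203.10070, 2022.

\bibitem{Wlo} M.~W{\l}odarczyk. Losing treewidth in the presence of weights. arXiv:2410.06343, 2024.

\end{thebibliography}
}

\appendix

\section{Deferred proofs for the reduction rules}

\begin{reminder}{Lemma~\ref{lem:safe}}
Reduction Rules~\ref{rule:deg} and~\ref{rule:cor} are safe and can be applied exhaustively in polynomial time.
\end{reminder}
\begin{proof}
Each rule produces a minor $G'$ of $G$, so $\tau(G')\leq\tau(G)$. Let $S$ be a cover of $G'$. We find a cover of $G$ that is no larger.

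\smallskip\noindent
\emph{Degree rule.} The graph $G-S$ is a subgraph of the union of $G'-S$ and the complete graph on $v$ and its at most two neighbors outside $S$. By the gluing property, $S$ is a cover of $G$.

\smallskip\noindent
\emph{Corridor rule.} If $S$ meets $e$, it is a cover of $G$. So assume it does not, and let $T=S\cap V(P)$. It is enough to find a set $S'\supseteq S\setminus I$ with $|S'|\leq|S|$ such that
\begin{equation}\label{eq:side}
N(C)\setminus S' \text{ lies within $L$ or within $R$, for every component $C$ of } G-V(P)-S'.
\end{equation}
Indeed, $G-S'$ then arises from $P-S'$ by gluing on the graphs $G[C\cup(N(C)\setminus S')]$ along cliques, one at a time. These graphs avoid $I\cup S$, so they are subgraphs of $G'-S$ and are $K_4$-minor-free. Thus $S'$ is a cover of $G$. Note that $N(C)\setminus S'\subseteq L\cup R$ always holds, because $N(I)\subseteq L\cup R$.

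If $T$ is not cheap, then by symmetry we may assume $|T\setminus R|\geq|L\setminus R|$. Obtain $S'$ from $S$ by replacing $T\setminus R$ with $L\setminus R$. Then $S'\supseteq S\setminus I$, $|S'|\leq|S|$, and every $N(C)\setminus S'$ lies within $R$.

If $T$ is cheap, take $S'=S$. A component $C$ violating~\eqref{eq:side} would have neighbors $u\in L\setminus(R\cup T)$ and $v\in R\setminus(L\cup T)$. Contracting $C$ into $u$ would show that $(P-T-e)+uv$ is a minor of $G'-S$. This is impossible, since the former graph has a $K_4$ minor.

\smallskip\noindent
\emph{Running time.} By its safety and Lemma~\ref{lem:dirac}, the degree rule reduces a graph to the empty graph exactly when there is no $K_4$ minor. So $K_4$ minors can be tested in polynomial time. There are polynomially many choices of $L$, $R$, $I$ and $e$. A cheap set has at most one vertex outside $R$, so the cheap sets can be listed in polynomial time too. Finally, each application of a rule decreases $|V(G)|+|E(G)|$.
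\end{proof}

\section{Deferred proof of Lemma~\ref{lem:strip}}

\begin{reminder}{Lemma~\ref{lem:strip}}
Every strip in a reduced graph has length at most $70$.
\end{reminder}
\begin{proof}
Let $Z_0,\dots,Z_q$ be a strip in a reduced graph $G$. A pair $Z_h$ is a \emph{rung} if it is an edge of $G$. A step is a \emph{gap} if the vertex that leaves and the vertex that enters are non-adjacent. For $i\leq j$ let
\[
I_{i,j}=(Z_i\cup\dots\cup Z_j)\setminus(Z_i\cup Z_j).
\]
By (S1), the pairs containing a given vertex are consecutive, and $|I_{i,j}|\geq j-i-2$. By (S3), $N(I_{i,j})\subseteq Z_i\cup Z_j$. A vertex of $I_{i,j}$ enters once, leaves once and has at least three neighbors. So, again by (S3), it lies on one of the rungs among $Z_i,\dots,Z_j$.

\begin{claim}\label{cl:gap}
If steps $i<j$ are gaps, then $j-i\leq 5$.
\end{claim}
\begin{proofof}
Otherwise $I=I_{i-1,j}$ has at least five vertices. Let $Z_{i-1}\cap Z_i=\{s\}$ and $Z_{j-1}\cap Z_j=\{t\}$. By (S3) and the two gaps, neither the vertex leaving at step $i$ nor the vertex entering at step $j$ has a neighbor in $I$. Hence $N(I)\subseteq\{s,t\}$.

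Let $C$ be a component of $G[I]$ and let $P=G[C\cup\{s,t\}]$. This graph is $K_4$-minor-free, and all vertices of $C$ have degree at least three in it. By Lemma~\ref{lem:dirac}, $s$ and $t$ are distinct and non-adjacent, and $P+st$ contains a $K_4$-subdivision $K$, which must use $st$. In particular there is an $s$--$t$ path through $C$. If $G[I]$ had a second component, the corresponding path through it could replace $st$ in $K$, contrary to (S2). So $C=I$, and $(I,\{s\},\{t\})$ is a corridor. Its only cheap set is $\emptyset$.

Only four vertices have degree three in $K$, so some edge $e$ with an end in $I$ is not in $K$. The corridor rule deletes $e$, a contradiction.
\end{proofof}

\begin{claim}\label{cl:nogap}
If none of the steps $i+1,\dots,j$ is a gap, then $j-i\leq 32$.
\end{claim}
\begin{proofof}
Starting from the two vertices of $Z_i$ and following the replacements, we obtain two disjoint paths of $G$, the \emph{rails}. Each of $Z_i,\dots,Z_j$ has one vertex on each rail, and each step advances along one rail. Let $r_1,\dots,r_m$ be the rungs among these pairs, in order. Since $j-i-2\leq|I_{i,j}|\leq 2m$, it suffices to show that $m\leq 15$. Observe that two rungs $Z_g,Z_h$ with $g<h$ bound a corridor $(I_{g,h},Z_g,Z_h)$ whenever $I_{g,h}$ is nonempty and connected.

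\smallskip\noindent
\emph{Fans.} Suppose that four consecutive rungs share a vertex $x$. They are $xy_1,\dots,xy_4$, where $y_1,\dots,y_4$ lie in this order on the other rail. Then $L=xy_1$ and $R=xy_4$ bound a corridor. Let $e=xy_2$. Every cheap set is contained in $\{x\}$, so the only one disjoint from $e$ is $\emptyset$. In $(P-e)+y_1y_4$, the rail from $y_1$ to $y_4$ closes to a cycle on which $x$ has the three neighbors $y_1,y_3,y_4$. This gives a $K_4$-subdivision, so the corridor rule deletes $e$, a contradiction.

\smallskip\noindent
\emph{Ladders.} Suppose that $m\geq 16$. By the previous paragraph, the six rungs $r_1,r_4,\dots,r_{16}$ are pairwise disjoint. Call them $f_1,\dots,f_6$. As $f_2$ joins the two rails, $L=f_1$ and $R=f_6$ bound a corridor $(I,L,R)$. Let $e=r_2$, which has an end in $I$. For $a\leq b$, let $D_{a,b}$ be the subgraph of $P-e$ formed by $f_a$, $f_b$ and the two rail segments between them. It is an edge or a cycle, so it stays connected when one vertex is deleted.

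Let $T$ be cheap, $u\in L\setminus T$ and $v\in R\setminus T$. The set $T$ has at most one vertex outside $R$ and at most one outside $L$. So either $|T|\leq 1$, and $T$ misses $D_{1,3}$ or $D_{4,6}$, or else $T\subseteq L\cup R$, and $T$ misses $D_{2,4}$. Choose $c\in\{2,3,5\}$ such that $T$ misses $D_{c-1,c+1}$.

The graph $D_{1,c-1}$ avoids $R$ and the graph $D_{c+1,6}$ avoids $L$, so each contains at most one vertex of $T$. Thus $D_{1,c-1}-T$ and $D_{c+1,6}-T$ are connected. The first contains $u$, the second contains $v$, and each is joined to both ends of $f_c$ by rail segments of $D_{c-1,c+1}$. Together with the edges $f_c$ and $uv$, this gives a $K_4$ minor in $(P-T-e)+uv$. The corridor rule deletes $e$, a contradiction.
\end{proofof}

By Claim~\ref{cl:gap}, all gaps lie within a run of at most six consecutive steps. By Claim~\ref{cl:nogap}, at most $32$ steps precede this run and at most $32$ follow it. Hence $q\leq 32+6+32=70$.
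\end{proof}

\end{document}
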